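\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\FF{\mathbb{F}}
\def\EE{\mathbb{E}}
\def\cH{\mathcal{H}}
\def\vol{\mathrm{vol}}
\def\ord{\mathrm{ord}}
\def\num{\mathrm{num}}
\def\hgt{\mathrm{ht}}
\def\mmax{m_{\max}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{subsection}

\begin{document}

\title{The Growth Rate in Hadwiger's Cube Dissection Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $c(n)$ be the least integer such that an $n$-dimensional cube can be dissected into $k$ cubes for every $k\geq c(n)$, and let $h(n)$ be the least $h$ for which $2^n-1,\ldots,h^n-1$ have no common factor.
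We prove that $c(n)^{1/n}\sim h(n)$ for almost all $n$ with $h(n)\geq 7$, in particular for almost all multiples of $6$, and that $c(n)\geq(3-o(1))^n$ for all $n$.
The main step is a sharp high-dimensional refinement of Dehn's rationality theorem: in a dissection into $k\leq n^{n/1000}$ cubes, every prime in the numerator or denominator of a ratio of side lengths is at most $k^{1/n}+o(1)$.
\end{abstract}

\maketitle

\section{Introduction}

A square can be cut into $k$ squares for every positive integer $k$ other than $2$, $3$, and $5$.
Fine and Niven \cite{FN46} and Hadwiger asked which numbers of pieces are possible when an $n$-dimensional cube is cut into cubes.
For each $n\geq2$ there are only finitely many exceptions, as Pl\"uss and Meier showed (see \cite{FMP17} for the history).
Let $c(n)$ be the least positive integer such that every $k\geq c(n)$ is possible.

\begin{question}
\label{question: main}
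What is the exponential growth rate of $c(n)$?
\end{question}

The simplest constructions already bring in number theory.
Cutting one piece into $a^n$ equal cubes raises the count by $a^n-1$.
To reach every large count in this way, we must let $a$ run at least as far as
\[
    h(n):=\min\{h\geq2:\gcd(2^n-1,3^n-1,\ldots,h^n-1)=1\}.
\]
This function was studied by Erd\H{o}s \cite{Erd74}.
Its value is a prime between $3$ and $n+1$, and it is at least $p$ whenever $p$ is a prime with $p-1\mid n$.
The published estimates for $c(n)$ are far apart.
\begin{itemize}
    \item Hadwiger observed that $c(n)\geq2^n+2^{n-1}$. Connor and Marmorino \cite{CM18} improved this to $c(n)\geq2^{n+1}-1$ for $n\geq3$.

    \item Burgess and Erd\H{o}s \cite{Erd74} proved that $c(n)=O(n^{n+1})$, and $c(n)\leq e^2n^n$ when $n+1$ is composite \cite{CM18}. Hudelson \cite{Hud98} showed that $c(n)<6^n$ when $h(n)=3$.

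    \item Erd\H{o}s expected that $c(n)>n^n$ when $n+1$ is prime (see \cite[Problem 769]{Blo}). The opposite conjecture, that $c(n)\leq C^n$ for an absolute constant $C$, is recorded in \cite{FMP17} and \cite{FP18}.
\end{itemize}

The difficulty lies in the lower bound, which has to account for every dissection, however irregular.
In the plane, irregular dissections can be far more economical than grids \cite{Ken96}.
We show that in high dimensions a grid is, to exponential order, the cheapest way to bring a given prime into the side lengths.

\subsection{Results}

Our main result identifies the base of the exponential in Question~\ref{question: main}.
Throughout the paper $\delta:=1/1000$; we have not tried to optimize this constant.

\begin{theorem}
\label{thm: growth intro}
For all sufficiently large $n$,
\[
    \min\{h(n),n^\delta\}-n^{-\delta}\leq c(n)^{1/n}\leq(1+o(1))\max\{h(n),6\}.
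\]
Furthermore, $h(n)\leq n^\delta$ for all $n$ outside a set of density zero.
Hence
\[
    c(n)=h(n)^n e^{o(n)}
\]
as $n\to\infty$ through the integers outside this set with $h(n)\geq7$.
\end{theorem}

The inequalities are Theorem~\ref{thm: growth} and the density statement is Proposition~\ref{prop: density}.
Every multiple of $6$ or of $10$ has $h(n)\geq7$, so the theorem answers Question~\ref{question: main} for almost all such $n$.
It also gives $c(n)\geq(3-o(1))^n$ with no restriction on $n$, and it shows that each bound of the form $c(n)\leq C^n$ fails on a set of positive lower density.

Two cases are not completely settled.
If $h(n)$ is $3$ or $5$, then we only place the base between $h(n)$ and $6$.
If $h(n)>n^\delta$, which includes the case that $n+1$ is prime, then our lower bound for the base is about $n^\delta$.
In particular, we do not decide Erd\H{o}s's inequality $c(n)>n^n$.

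The lower bound rests on a structural result.
Dehn \cite{Deh03} proved that when the unit cube of dimension $n\geq2$ is dissected into cubes, every side length is rational.
We say a prime \textbf{occurs} in the dissection if it divides the numerator or the denominator of some side length, written in lowest terms.

\begin{theorem}
\label{thm: primes intro}
Let $x\geq100$ be an integer and let $n\geq x^{900}$.
If a prime $p$ occurs in a dissection of the unit $n$-cube into $k\leq x^n$ cubes, then
\[
    p\leq k^{1/n}+\frac1x.
\]
\end{theorem}

This is Theorem~\ref{thm: primes} below.
The grid of $p^n$ equal cubes shows that the main term is best possible.
Besides Theorem~\ref{thm: growth intro}, it has the following consequences.

\begin{corollary}
\label{cor: intro}
Fix a prime $p$ and a real number $0<\varepsilon<1$.
\begin{enumerate}
    \item The least number of cubes in a dissection of the unit $n$-cube in which $p$ occurs is $(p+o(1))^n$.
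    \item If $n$ is sufficiently large and $1\leq k\leq(3-\varepsilon)^n$, then the $n$-cube can be dissected into $k$ cubes if and only if $k\equiv1\bmod(2^n-1)$.
\end{enumerate}
\end{corollary}

The proof is in Section~\ref{sec: congruences}.
Part (2) extends the determination of the possible counts in \cite{CM18} from the range $k\leq2^{n+1}-1$ to the range $k\leq(3-\varepsilon)^n$.

\subsection{Motivation}

The possible counts, shifted down by one, form a numerical semigroup, and $c(n)-2$ is its Frobenius number.
A Frobenius number must be large if all the small elements of the semigroup share a prime factor.
Comparing volumes produces such a factor as long as only primes below $h(n)$ occur.
This reduces the lower bound to Theorem~\ref{thm: primes intro}.
We express the reduction using the prime-to-$\ell$ multiplicities of Chen, Hyde, Laurens, Piermarini, and Simons \cite{CHLPS26}.
The upper bound needs no new geometry.
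It is the subdivision argument of \cite{Erd74} and \cite{Hud98}, combined with the gcd estimate of Bugeaud, Corvaja, and Zannier \cite{BCZ03}.

Two classical ideas enter the proof of Theorem~\ref{thm: primes intro}.
The first, familiar from the usual proof of Dehn's theorem, is to find an additive function of boxes which vanishes on the large cube and is nonnegative on every piece.
The second, familiar from de Bruijn's work on bricks \cite{dB69}, is to use different coordinate directions to annihilate different side lengths.
In our setting exact nonnegativity is too much to ask, since every prime does occur in some dissection.
We build an additive function which is almost nonnegative, and which is large on certain pieces having many facets in prescribed hyperplanes.
It follows that these pieces are rare, so some hyperplane cuts the pieces of interest in a small cross-section.
Repeating this in nearly every direction gives an exponential lower bound with the correct base.

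\section{Dissections and Slices}

A \textbf{box} in $\RR^d$ is a product $I_1\times\cdots\times I_d$ of compact intervals of positive length.
A \textbf{cube} is a box of the form $Q=\prod_i[a_i,a_i+s]$, and we write $s(Q):=s$ and $a_i(Q):=a_i$.
A \textbf{dissection} of a cube $B$ is a finite set of cubes, called \textbf{tiles}, with disjoint interiors and union $B$.
If $U$ is a set of tiles, then $\vol(U)$ denotes their total volume.

\subsection{Additive Functions}

A real function $\varphi$ of boxes is \textbf{additive} if $\varphi(P)=\varphi(P_1)+\varphi(P_2)$ whenever a hyperplane $x_i=t$ cuts the box $P$ into boxes $P_1$ and $P_2$.

\begin{lemma}
\label{lemma: additive}
If $\varphi$ is additive, then $\varphi(B)=\sum_Q\varphi(Q)$, where $Q$ runs over the tiles of any dissection of $B$.
\end{lemma}

\begin{proof}
The hyperplanes containing facets of tiles cut $B$ into a grid of boxes.
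Both sides equal the sum of $\varphi$ over this grid.
\end{proof}

\subsection{Slices}

Fix some of the coordinates at values which lie in the corresponding intervals of $B$ and are not endpoints of the corresponding intervals of any tile.
The tiles meeting the resulting affine subspace cut out a dissection of a cube of lower dimension, which we call a \textbf{slice}.
Passing to a slice changes neither the side of $B$ nor the sides of the surviving tiles.
The \textbf{trace} of a set $U$ of tiles is the set of tiles of the slice which come from $U$.

The next lemma removes all the small tiles while keeping control of a chosen set $U$.

\begin{lemma}
\label{lemma: slice}
Let $U$ be a nonempty set of tiles in a dissection of an $n$-cube into $k$ tiles.
Let $1\leq D<n$ and $K:=(3k)^{1/(n-D)}$.
After a dilation, there is a $D$-dimensional slice in which every tile has side at least $1$, and in which the trace of $U$ is nonempty and has volume at most $3K^D$.
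\end{lemma}

\begin{proof}
Consider the projections of $\bigcup U$ onto the coordinate subspaces of dimension $n-D$.
By the Loomis--Whitney inequality \cite{LW49}, the geometric mean of their measures is at least $\vol(U)^{(n-D)/n}$.
Choose a projection $P$ with at least this measure, and dilate so that $P$ has measure $3k=K^{n-D}$.
Then $\vol(U)\leq K^n$.

The tiles of side less than $1$ project onto a set of measure at most $k$.
The points of $P$ over which the fiber of $\bigcup U$ has volume greater than $3K^D$ form a set of measure at most $K^n/(3K^D)=k$.
A generic point of the remaining part of $P$ defines the required slice.
\end{proof}

\section{Covers by Subgroups}
\label{sec: covers}

In this section $T\geq20$ is an integer and $L$ is a real number with $1\leq L\leq T$.
We consider a dissection of a cube $B$ in which \emph{every tile has side at least $1$}, together with a set $U$ of tiles.
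If $H$ is an additive subgroup of $\RR$, let $\ord_H(s)$ denote the order, possibly infinite, of $s$ in $\RR/H$.

\begin{definition}
A \textbf{cover} is a set $\cH$ of at most $T$ subgroups of $\RR$ whose union contains $s(B)$ and the side of every tile outside $U$.
Let $s>0$.
\begin{enumerate}
    \item $\cH$ \textbf{sees} $s$ if $s$ belongs to no member of $\cH$.
    \item $\cH$ \textbf{resolves} $s$ if $s\cdot\ord_H(s)\geq L$ for every $H\in\cH$.
\end{enumerate}
We say $\cH$ sees or resolves a tile if it sees or resolves its side.
\end{definition}

Every tile seen by a cover belongs to $U$.
A cover remains a cover when we pass to a slice and replace $U$ by its trace.

\subsection{Anchored Tiles}

Suppose $B$ has dimension $d$, and fix a point $y\in\RR^d$.
For a tile $Q$ let
\[
    \nu(Q):=\frac1d\,\big|\{i:a_i(Q)=y_i\}\big|.
\]
We say $Q$ is \textbf{anchored} at $y$ if $\nu(Q)\geq s(Q)/L+2/T$.

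\begin{lemma}
\label{lemma: anchored}
If $d\geq T^{16}$ and $\cH$ is a cover, then
\[
    \sum_{\substack{Q\text{ anchored at }y\\ \cH\text{ resolves }Q}}\vol(Q)
    \leq\frac1T\sum_{\cH\text{ sees }Q}\vol(Q).
\]
\end{lemma}

\begin{proof}
After a translation we may assume that $y=0$.
Let $m:=T^9$.
Choose, uniformly at random, pairwise disjoint $m$-element subsets $J_{H,l}\subseteq\{1,\ldots,d\}$ indexed by $H\in\cH$ and $1\leq l\leq T^6$.
There are at most $T^7$ of these \emph{blocks}, so they fit.

First we construct an additive function.
For $H\in\cH$ and an interval $I=[u,v]$, let
\[
    \partial_HI:=\mathbf{e}_{v+H}-\mathbf{e}_{u+H}\in\ell^2(\RR/H),
\]
where the $\mathbf{e}_C$ are the standard orthonormal basis vectors.
For a box $P=\prod_iI_i$ define
\begin{align*}
    F_{H,l}(P)&:=1-\frac1{2m^2}\sum_{\substack{i,j\in J_{H,l}\\ i\neq j}}\frac{\langle\partial_HI_i,\partial_HI_j\rangle}{|I_i||I_j|},\\
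    Y(P)&:=\prod_{H\in\cH}\Big(1-\prod_{l=1}^{T^6}F_{H,l}(P)\Big).
\end{align*}
Each index $i$ lies in at most one block.
Hence, with the other intervals fixed, $\vol(P)Y(P)$ is a linear function of $|I_i|$ and the vectors $\partial_HI_i$.
These quantities add when $I_i$ is cut in two, so $\vol(P)Y(P)$ is additive.

If $P$ is a cube whose side lies in some $H\in\cH$, then every $\partial_HI_i$ vanishes and $Y(P)=0$.
This applies to $B$ and to all tiles not seen by $\cH$.
Thus Lemma~\ref{lemma: additive} gives
\begin{equation}
\label{eqn: identity}
    \sum_{\cH\text{ sees }Q}\vol(Q)Y(Q)=0
\end{equation}
for every choice of blocks.

Next we show that $Y$ is almost nonnegative.
Let $Q=\prod_iI_i$ be a tile of side $s$ seen by $\cH$.
Then $\|\partial_HI_i\|^2=2$ for all $H$ and $i$, so
\begin{equation}
\label{eqn: F}
    F_{H,l}(Q)=1-\frac{E_{H,l}-2m}{2m^2s^2},
    \qquad\text{where}\quad
    E_{H,l}:=\Big\|\sum_{i\in J_{H,l}}\partial_HI_i\Big\|^2\in[0,2m^2].
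\end{equation}
Since $s\geq1$, we have $0\leq F_{H,l}(Q)\leq1+1/m$.
As $(1+1/m)^{T^6}\leq1+2T^{-3}$, each factor of $Y(Q)$ lies in $[-2T^{-3},1]$.
Therefore
\begin{equation}
\label{eqn: almost nonneg}
    Y(Q)\geq-2T^{-3}.
\end{equation}

Now let $Q$ be an anchored tile of side $s$ resolved by $\cH$.
Since $\nu(Q)\leq1$ we have $s<L$.
Hence $\ord_H(s)>1$ for all $H\in\cH$, and $\cH$ sees $Q$.
Call a block \emph{good} if at least $(s/L+1/T)m$ of its indices satisfy $a_i(Q)=0$.
The number of such indices in a block is hypergeometric, with mean $\nu(Q)m$ and variance at most $m/4$.
By Chebyshev's inequality, a given block fails to be good with probability at most $T^2/(4m)=1/(4T^7)$.
Thus all blocks are good with probability at least $3/4$.

Suppose $J_{H,l}$ is good.
Let $q:=\lceil L/s\rceil\leq\ord_H(s)$, so that the cosets $js+H$ with $0\leq j<q$ are distinct.
Let $g_j$ be the number of $i\in J_{H,l}$ with $a_i(Q)\in js+H$.
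Then $g_0\geq(s/L+1/T)m$, while $g_j\leq m/q\leq ms/L$ for some $j<q$.
Hence
\[
    \sum_{j=1}^{q-1}|g_{j-1}-g_j|\geq\frac mT.
\]
The coefficient of $\mathbf{e}_{js+H}$ in $\sum_{i\in J_{H,l}}\partial_HI_i$ is $g_{j-1}-g_j$, and $q-1\leq T$.
The Cauchy--Schwarz inequality gives $E_{H,l}\geq m^2/T^3$, so $E_{H,l}-2m\geq m^2/(2T^3)$.
Since $s\leq T$, it follows from \eqref{eqn: F} that $F_{H,l}(Q)\leq1-1/(4T^5)$.
If all blocks are good, then
\[
    Y(Q)\geq(1-e^{-T/4})^T\geq1-Te^{-T/4}\geq\frac34.
\]
Together with \eqref{eqn: almost nonneg}, this shows that $\EE\,Y(Q)\geq9/16-2T^{-3}\geq1/2$.

Finally, take expectations in \eqref{eqn: identity}.
Using $\EE\,Y(Q)\geq1/2$ for the anchored tiles resolved by $\cH$, and \eqref{eqn: almost nonneg} for the others, we obtain the lemma with $4T^{-3}\leq1/T$ in place of $1/T$.
\end{proof}

\subsection{A Volume Bound}

A single cover need not resolve all of $U$, so we allow a weighted family of covers.

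\begin{proposition}
\label{prop: volume}
Suppose $B$ has dimension $D\geq T^{16}$ and $U$ is nonempty.
Let $(\cH_\alpha)$ be a countable family of covers with summable weights $w_\alpha\geq0$, and let $A,W\geq1$.
Suppose that for each side $s$ of a tile in $U$ there is a number $N(s)$ such that
\begin{equation}
\label{eqn: weights}
    1\leq N(s)\leq W,\qquad
    N(s)\leq\sum_{\cH_\alpha\text{ resolves }s}w_\alpha,\qquad
    \sum_{\cH_\alpha\text{ sees }s}w_\alpha\leq A\,N(s).
\end{equation}
Then
\[
    W\vol(U)\geq\Big(\frac1L+\frac{A+2}{T}\Big)^{-(D-T^{16})}.
\]
\end{proposition}

\begin{proof}
Let $\theta:=1/L+(A+2)/T$ and write $N(Q):=N(s(Q))$.
Consider a slice of dimension $d>T^{16}$, possibly the whole dissection, in which the trace $U'$ of $U$ is nonempty.
Define its \emph{mass} by
\[
    M:=\sum_{Q\in U'}N(Q)s(Q)^d.
\]
We claim that it has a slice of dimension $d-1$ with nonempty trace and mass at most $\theta M$.

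Let $y_i:=\min_{Q\in U'}a_i(Q)$.
A hyperplane $x_i=y_i+\eta$ with $\eta>0$ small meets exactly those tiles of $U'$ for which $a_i(Q)=y_i$, and there is at least one such tile.
If $M_i$ is the mass of this slice, then
\begin{equation}
\label{eqn: average}
    \frac1d\sum_{i=1}^dM_i=\sum_{Q\in U'}N(Q)\nu(Q)s(Q)^{d-1}.
\end{equation}
Since all sides are at least $1$, the tiles not anchored at $y$ contribute at most $(1/L+2/T)M$ to \eqref{eqn: average}.
By \eqref{eqn: weights} and Lemma~\ref{lemma: anchored}, the anchored tiles contribute at most
\[
    \sum_{\substack{Q\in U'\\ Q\text{ anchored}}}N(Q)s(Q)^d
    \leq\sum_\alpha w_\alpha\sum_{\substack{Q\text{ anchored}\\ \cH_\alpha\text{ resolves }Q}}s(Q)^d
    \leq\frac1T\sum_\alpha w_\alpha\sum_{\cH_\alpha\text{ sees }Q}s(Q)^d
    \leq\frac ATM.
\]
Hence $M_i\leq\theta M$ for some $i$, which proves the claim.

The whole dissection has mass at most $W\vol(U)$, and any slice with nonempty trace has mass at least $1$.
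Applying the claim $D-T^{16}$ times completes the proof.
\end{proof}

\begin{example}
Let $p\leq T$ be prime and let $U$ be the grid of unit cubes in $[0,p]^D$.
The cover $\{p\ZZ\}$ resolves every tile when $L=p$, and we may take $A=W=1$.
Here $\vol(U)=L^D$, so the base in Proposition~\ref{prop: volume} is asymptotically correct when $T$ is large.
\end{example}

\section{Primes in Side Lengths}

We now apply Proposition~\ref{prop: volume} to subgroups defined by divisibility conditions.

\begin{theorem}
\label{thm: primes}
Let $x\geq100$ be an integer and let $n\geq x^{900}$.
If a prime $p$ occurs in a dissection of the unit $n$-cube into $k\leq x^n$ cubes, then $p\leq k^{1/n}+1/x$.
\end{theorem}

The theorem is the combination of Lemma~\ref{lemma: denominators} and Lemma~\ref{lemma: numerators}.
For the rest of this section we fix such a dissection and set
\[
    \kappa:=k^{1/n},\qquad \lambda:=\kappa+\frac1x,\qquad Z:=x^5,\qquad T:=x^{50},\qquad D:=T^{17}.
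\]
Thus $1\leq\kappa\leq x$ and $n\geq TD$.

\subsection{Reduction to a Slice}

Each step of the proof begins with a nonempty set $U$ of tiles.
We dilate and pass to the $D$-dimensional slice provided by Lemma~\ref{lemma: slice}, which we call the \textbf{reduced slice}, and we continue to write $U$ for its trace.
Let $b\geq1$ denote the side of the large cube after the dilation.
A tile of side $s$ in the reduced slice comes from a tile of rational side $s/b$ in the original dissection.

\begin{lemma}
\label{lemma: reduced}
The reduced slice has the following properties.
\begin{enumerate}
    \item $U$ has at most $(2x)^D$ tiles, and their sides lie in $[1,2x]$.
    \item If the hypotheses of Proposition~\ref{prop: volume} hold with $L\leq x^3$ and $A\leq x^{40}$, then
    \[
        L\leq(1+x^{-3})W^{1/D}\kappa.
    \]
    In particular, they cannot hold with $L=\lambda$, $A\leq x^{40}$, and $W=1$.
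\end{enumerate}
\end{lemma}

\begin{proof}
(1)
Lemma~\ref{lemma: slice} and $n-D\geq(T-1)D$ give
\[
    \log\frac{\vol(U)^{1/D}}{\kappa}\leq\frac{\log3}{D}+\frac{\log3+D\log\kappa}{n-D}\leq\frac{4\log x}{T}.
\]
Hence $\vol(U)^{1/D}\leq(1+x^{-6})\kappa\leq2x$.
Both assertions follow, since all sides are at least $1$.

(2)
We have $L(A+2)/T\leq x^{-6}$ and $L^{1/T}\leq1+x^{-6}$.
Taking $D$th roots in Proposition~\ref{prop: volume} gives
\[
    W^{1/D}(1+x^{-6})\kappa\geq\Big(\frac{L}{1+x^{-6}}\Big)^{1-1/T}\geq\frac{L}{(1+x^{-6})^2},
\]
and $(1+x^{-6})^3\leq1+x^{-3}$.
For the last assertion, note that $(1+x^{-3})\kappa\leq\kappa+x^{-2}<\lambda$.
\end{proof}

\subsection{Denominators}

Here one subgroup is enough.
Let $v_p$ be the $p$-adic valuation, and let $\ZZ_{(p)}$ be the ring of rationals with denominator prime to $p$.

\begin{lemma}
\label{lemma: denominators}
No prime $p>\lambda$ divides the denominator of a side length.
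\end{lemma}

\begin{proof}
Otherwise the set $U$ of tiles whose side has negative $p$-adic valuation is nonempty.
In the reduced slice, $H:=b\ZZ_{(p)}$ contains $b$ and the sides of all tiles outside $U$, so $\{H\}$ is a cover.
If $s$ is the side of a tile in $U$, then $s\cdot\ord_H(s)\geq p>\lambda$.
Give this cover weight $1$.
Then \eqref{eqn: weights} holds with $L=\lambda$ and $N(s)=A=W=1$, contrary to Lemma~\ref{lemma: reduced}(2).
\end{proof}

\subsection{Numerators}

The rationals whose numerator is prime to $p$ do not form a group, so we need covers with several members.
To keep their number under control, we first exclude the primes greater than $Z$ all at once.

If $z=u/v$ is a positive rational in lowest terms, let $\num(z):=u$ and $\hgt(z):=\max\{u,v\}$.
We say $z$ is \textbf{smooth} if $uv$ has no prime factor greater than $Z$.
Multiplying in prime factors one at a time shows that, for $L>1$,
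\begin{equation}
\label{eqn: divisor}
    \text{every smooth integer $a\geq L$ has a divisor in $[L,LZ)$.}
\end{equation}
For a real number $\gamma>0$ and an integer $e\geq1$, define the subgroup
\[
    H(\gamma,e):=\{\gamma eu/v: u,v\in\ZZ,\ v\geq1,\ \gcd(v,e)=1\}.
\]
A positive number $t\in\gamma\QQ$ belongs to $H(\gamma,e)$ if and only if $e\mid\num(t/\gamma)$.

\begin{lemma}
\label{lemma: smooth}
Every side length is smooth.
\end{lemma}

\begin{proof}
Suppose the set $U$ of tiles whose side is not smooth is nonempty, and pass to the reduced slice.
Let $L:=x^3$ and
\[
    \Gamma:=\{bz:z\text{ smooth}\},\qquad \Gamma_0:=\{\gamma\in\Gamma:\gamma\leq1/L\}.
\]
By Lemma~\ref{lemma: denominators}, each side $s$ of a tile in $U$ factors uniquely as $s=r\sigma$, where $\sigma\in\Gamma$ and $r>Z$ is an integer all of whose prime factors exceed $Z$.
Lemma~\ref{lemma: reduced}(1) gives $\sigma\leq2x/Z\leq1/L$, so $\sigma\in\Gamma_0$.
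Let $\Sigma$ be the set of all $\sigma$ which arise in this way.
For $\gamma\in\Gamma_0$ define
\[
    \cH_\gamma:=\{H(\gamma,e):e\text{ a smooth integer},\ L\leq e<LZ\},
    \qquad
    w_\gamma:=\sum_{\tau\in\Sigma}\hgt(\gamma/\tau)^{-3}.
\]

If $t$ is $b$ or the side of a tile outside $U$, then $\num(t/\gamma)$ is smooth and at least $t/\gamma\geq L$.
By \eqref{eqn: divisor}, $t$ lies in a member of $\cH_\gamma$.
Since $LZ=x^8\leq T$, each $\cH_\gamma$ is a cover.
There are at most $2j$ positive rationals of height $j$, so
\[
    \sum_{\gamma\in\Gamma_0}w_\gamma\leq|\Sigma|\sum_{j\geq1}\frac2{j^2}\leq4(2x)^D=:W.
\]

Fix a side $s=r\sigma$ of a tile in $U$, and let $N(s)$ be the total weight of the covers resolving $s$.
Suppose $\gamma=j\sigma\in\Gamma_0$ for a positive integer $j$.
If $i$ is a positive integer with $is\in H(\gamma,e)$, then $e$ divides $\num(ir/j)$, which divides $ir$.
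For smooth $e$ this forces $e\mid i$.
Hence
\begin{equation}
\label{eqn: multiples}
    \text{$\cH_\gamma$ resolves $s$ whenever $\gamma\in\Gamma_0$ is an integer multiple of $\sigma$.}
\end{equation}
In particular, $1\leq w_\sigma\leq N(s)\leq W$.

Now suppose that $\cH_\gamma$ sees $s$, and write $\sigma/\gamma=a/j$ in lowest terms.
Both $a$ and $j$ are smooth, so $\num(s/\gamma)=ra$.
Then \eqref{eqn: divisor} implies that $a<L$, and so $j\sigma=a\gamma<1$.
If $j<L$, let $f:=j$.
Otherwise let $f$ be a divisor of $j$ in $[L,LZ)$.
In either case $\gamma':=(j/f)\sigma$ belongs to $\Gamma_0$, and $\cH_{\gamma'}$ resolves $s$ by \eqref{eqn: multiples}.

The ratio $\gamma/\gamma'=f/a$ has height less than $x^8$.
Thus each $\gamma'$ arises from at most $x^{16}$ values of $\gamma$.
Since height is submultiplicative, we also have $w_\gamma\leq x^{24}w_{\gamma'}$.
Therefore the covers which see $s$ have total weight at most $x^{40}N(s)$.

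We have verified \eqref{eqn: weights} with $A=x^{40}$.
Lemma~\ref{lemma: reduced}(2) now gives
\[
    x^3\leq(1+x^{-3})\,4^{1/D}\cdot2x\cdot\kappa\leq8x^2,
\]
which contradicts $x\geq100$.
\end{proof}

Once all sides are smooth we can work with one prime at a time, and the loss caused by $W$ disappears.

\begin{lemma}
\label{lemma: numerators}
No prime $p>\lambda$ divides the numerator of a side length.
\end{lemma}

\begin{proof}
Suppose the set $U$ of tiles whose side has positive $p$-adic valuation is nonempty, and pass to the reduced slice.
Let $L:=\lambda$, so that $1<L\leq2x$.
For each distinct side $s$ of a tile in $U$, give weight $1$ to
\[
    \cH_s:=\{H(s,e):e\in\ZZ,\ L/s\leq e<LZ\}.
\]
This set has fewer than $T$ members, and the range of $e$ includes every integer in $[L,LZ)$.

Let $t$ be $b$ or the side of a tile outside $U$, and write $t/s=a/j$ in lowest terms.
Since $v_p(t/b)\leq0<v_p(s/b)$, we have $p\mid j$.
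Hence $a=jt/s\geq p/s>L/s$.
If $a<LZ$, then $t\in H(s,a)\in\cH_s$.
If $a\geq LZ$, then $t$ lies in a member of $\cH_s$ by Lemma~\ref{lemma: smooth} and \eqref{eqn: divisor}.
Thus $\cH_s$ is a cover.
It resolves $s$, because $s$ has order $e\geq L/s$ modulo $H(s,e)$.

Suppose $\cH_s$ sees the side $s'$ of a tile in $U$, and write $s'/s=a/j$ in lowest terms.
Lemma~\ref{lemma: smooth} and \eqref{eqn: divisor} imply that $a<L\leq2x$.
Then Lemma~\ref{lemma: reduced}(1) gives $j=as/s'\leq4x^2$.
Hence a given $s'$ is seen by $\cH_s$ for at most $8x^3$ values of $s$.
Therefore \eqref{eqn: weights} holds with $N(s)=W=1$ and $A=8x^3$, contrary to Lemma~\ref{lemma: reduced}(2).
\end{proof}

This completes the proof of Theorem~\ref{thm: primes}.

\section{Threshold Asymptotics}

In this section we pass from side lengths to numbers of tiles.
Throughout, $n\geq2$.

\subsection{Congruences}
\label{sec: congruences}

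\begin{lemma}
\label{lemma: congruence}
Let $M\geq1$ be an integer.
Suppose that $p^n\equiv1\bmod M$ for every prime $p$ occurring in a dissection of the unit $n$-cube into $k$ cubes.
Then $k\equiv1\bmod M$.
\end{lemma}

\begin{proof}
Each side is a product of integer powers of these primes, which are units modulo $M$.
Hence each term of the volume identity $\sum_Qs(Q)^n=1$ reduces to $1$ modulo $M$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: intro}]
(1)
The grid shows that the least number $k$ is at most $p^n$.
For every integer $x\geq\max\{p,100\}$, Theorem~\ref{thm: primes} gives $k^{1/n}\geq p-1/x$ as soon as $n\geq x^{900}$.

(2)
Choose an integer $x\geq100$ with $1/x<\varepsilon$, and let $n\geq x^{900}$.
By Theorem~\ref{thm: primes}, no odd prime occurs in a dissection into $k\leq(3-\varepsilon)^n$ cubes.
Thus Lemma~\ref{lemma: congruence} applies with $M=2^n-1$.
Conversely, every positive $k\equiv1\bmod(2^n-1)$ is reached by repeatedly cutting one tile into $2^n$ equal cubes.
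\end{proof}

We also record the standard properties of $h(n)$ quoted in the introduction.

\begin{lemma}
\label{lemma: h}
The number $h(n)$ is a prime with $3\leq h(n)\leq n+1$.
If $p$ is prime and $p-1\mid n$, then $h(n)\geq p$.
\end{lemma}

\begin{proof}
A prime $\ell$ dividing $a^n-1$ for all $1\leq a\leq n+1$ would exceed $n+1$, and then $X^n-1$ would have $n+1$ roots in $\FF_\ell$.
Thus $h(n)\leq n+1$, and $h(n)\geq3$ since $2^n-1>1$.
A common divisor of $u^n-1$ and $v^n-1$ divides $(uv)^n-1$, so $h(n)$ is not composite.
The last assertion follows from Fermat's little theorem.
\end{proof}

\subsection{The Dissection Semigroup}

Let
\[
    S_n:=\{k-1:\text{the $n$-cube can be dissected into $k$ cubes}\}.
\]
Replacing a tile by a scaled copy of another dissection shows that $S_n$ is closed under addition.
It contains $a^n-1$ for every $a\geq1$, so it is a numerical semigroup by Lemma~\ref{lemma: h}.
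For a prime $\ell$, let $m_\ell(S_n)$ be the least element of $S_n$ not divisible by $\ell$, and let
\[
    \mmax(S_n):=\max_\ell m_\ell(S_n).
\]
These invariants of a numerical semigroup were introduced in \cite{CHLPS26}, where $\mmax$ is shown to govern the Frobenius numbers of its powers.
The next lemma is a comparison of the same kind for $S_n$.

\begin{lemma}
\label{lemma: comparison}
Let $g_n:=\gcd(2^n-1,3^n-1)$.
Then $\mmax(S_n)<h(n)^n$ and
\[
    \mmax(S_n)\leq c(n)\leq6^n+g_n\mmax(S_n).
\]
\end{lemma}

\begin{proof}
No prime divides all of $2^n-1,\ldots,h(n)^n-1$, so $\mmax(S_n)<h(n)^n$.
Likewise $c(n)-1$ and $c(n)$ are coprime elements of $S_n$, so $\mmax(S_n)\leq c(n)$.

The elements $m_\ell(S_n)$ with $\ell\mid g_n$ generate the group $\ZZ/g_n\ZZ$.
Hence every class modulo $g_n$ contains a sum of at most $g_n-1$ of them, with repetition allowed.
By Sylvester's formula for two generators, every multiple of $g_n$ which is at least $6^n$ is a nonnegative integer combination of $2^n-1$ and $3^n-1$.
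Thus $S_n$ contains every integer which is at least $6^n+(g_n-1)\mmax(S_n)$, and the upper bound follows.
\end{proof}

\begin{theorem}
\label{thm: growth}
For all sufficiently large $n$,
\[
    \min\{h(n),n^\delta\}-n^{-\delta}\leq c(n)^{1/n}\leq(1+o(1))\max\{h(n),6\}.
\]
\end{theorem}

\begin{proof}
Bugeaud, Corvaja, and Zannier \cite{BCZ03} proved that if $u,v\geq2$ are multiplicatively independent integers and $\varepsilon>0$, then $\gcd(u^n-1,v^n-1)<e^{\varepsilon n}$ for all sufficiently large $n$.
Hence $g_n=e^{o(n)}$, and the upper bound follows from Lemma~\ref{lemma: comparison}.

For the lower bound, let $x:=\lfloor n^{1/900}\rfloor$ and suppose $n$ is so large that $x\geq\max\{100,2n^\delta\}$.
By the definition of $h(n)$, there is a prime $\ell$ dividing $a^n-1$ for all $2\leq a<h(n)$.
Take a dissection of the unit cube into $k:=m_\ell(S_n)+1$ cubes.
If $k^{1/n}<\min\{h(n),x\}-1/x$, then Theorem~\ref{thm: primes} shows that only primes less than $h(n)$ occur.
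Lemma~\ref{lemma: congruence} then gives $\ell\mid k-1$, contrary to the choice of $k$.
Therefore $k^{1/n}\geq\min\{h(n),x\}-1/x$.
Since $k\geq2$, we have $(k-1)^{1/n}\geq k^{1/n}-1/n$.
By Lemma~\ref{lemma: comparison},
\[
    c(n)^{1/n}\geq(k-1)^{1/n}\geq\min\{h(n),x\}-\frac2x\geq\min\{h(n),n^\delta\}-n^{-\delta}.\qedhere
\]
\end{proof}

\subsection{Typical Dimensions}

It remains to show that $h(n)$ is usually small.
We use two classical results.
\begin{itemize}
    \item (Dickman \cite{Dic30}) For every $\beta>0$ there is a $\rho>0$ such that, for all sufficiently large $u$, at least $\rho u$ positive integers up to $u$ have no prime factor greater than $u^\beta$.

    \item (Erd\H{o}s and Wagstaff \cite{EW80}) For every $\varepsilon>0$ there is a $y_0$ such that, for all $X>y_0$, fewer than $\varepsilon X$ positive integers up to $X$ have a divisor $\ell-1>y_0$ with $\ell$ prime.
\end{itemize}

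\begin{proposition}
\label{prop: density}
The set of $n$ with $h(n)>n^\delta$ has density zero.
\end{proposition}

\begin{proof}
Let $X$ be large, let $y:=X^{\delta/2}$, and suppose that $X/2<n\leq X$ and $h(n)>n^\delta$.
Then $h(n)>y$, so there is a prime $\ell$ with $a^n\equiv1\bmod\ell$ for all $1\leq a\leq y$.
In particular $\ell>y$.
Let $G$ be the group of $n$th roots of unity in $\FF_\ell$.
Its order divides $n$, and it contains the residue of every positive integer with no prime factor greater than $y$.

Let $u:=\min\{\ell,X^2\}$, so that $u^{\delta/4}\leq y\leq u$.
Dickman's theorem with $\beta=\delta/4$ gives
\[
    X\geq|G|\geq\rho u.
\]
For large $X$ this forces $u=\ell$, so $G$ has index at most $1/\rho$ in $\FF_\ell^\times$.
Hence $\ell-1$ divides $Cn$, where $C:=\lfloor1/\rho\rfloor!$ is a constant.
Since $\ell>y$ and $y\to\infty$ with $X$, the theorem of Erd\H{o}s and Wagstaff leaves only $o(X)$ possibilities for $Cn$.
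Summing over dyadic intervals finishes the proof.
\end{proof}

Theorem~\ref{thm: growth} and Proposition~\ref{prop: density} together prove Theorem~\ref{thm: growth intro}.
We end with the two cases which it leaves open.

\begin{question}
What is the growth rate of $c(n)$ when $h(n)$ is $3$ or $5$?
Does $c(n)^{1/n}\sim h(n)$ continue to hold when $h(n)>n^\delta$, and in particular when $n+1$ is prime?
\end{question}

\end{document}
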